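\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,mathtools,tikz-cd}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{subsection}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}

\renewcommand{\mod}{\operatorname{mod}}
\DeclareMathOperator{\sg}{sg}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\newcommand{\HH}{\mathrm{HH}}
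\newcommand{\HC}{\mathrm{HC}}
\newcommand{\HN}{\mathrm{HN}}
\newcommand{\MC}{\mathrm{M}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\op}{^{op}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ten}{\otimes}
\newcommand{\lten}{\otimes^{\mathrm{L}}}
\newcommand{\cten}{\mathbin{\widehat{\otimes}}}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\cb}{\mathcal{B}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\cd}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cg}{\mathcal{G}}
\newcommand{\ck}{\mathcal{K}}
\newcommand{\cs}{\mathcal{S}}
\newcommand{\ct}{\mathcal{T}}
\newcommand{\cv}{\mathcal{V}}
\newcommand{\cx}{\mathcal{X}}
\newcommand{\cy}{\mathcal{Y}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\Si}{\Sigma}

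\begin{document}

\title[Residue pairings and Calabi--Yau structures]{Residue pairings and Calabi--Yau structures on singularity categories of Gorenstein algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that right $(n-1)$-Calabi--Yau structures on dg singularity categories correspond bijectively to left $n$-Calabi--Yau structures, for every integer $n$. This holds over a perfect field for Iwanaga--Gorenstein algebras with isolated singularities which are finite over a finitely generated or complete local algebra, and for quasi-projective Gorenstein schemes with proper singular locus. The bijection comes from a residue pairing on Hochschild homology, and we give a necessary and sufficient condition for this pairing to turn a left structure on a smooth dg category into a right one. In the finitely generated case, we describe the structures in terms of the algebra itself. This turns the existence theorem of Hanihara and Liu for symmetric orders into a classification which needs no symmetry. As applications, we obtain right Calabi--Yau structures for non-isolated Gorenstein singularities and for all finite-dimensional Jacobian algebras.
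\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Singularity categories are a major source of Calabi--Yau triangulated categories. Let $k$ be a field and $\La$ a noetherian $k$-algebra. Following Buchweitz and Orlov \cite{Buchweitz21, Orlov04}, put
\[
\sg\La=\cd^b(\mod\La)/\per\La .
\]
On a dg enhancement, the Calabi--Yau property can be refined in two ways \cite{BD19}. A \emph{left} Calabi--Yau structure is a negative cyclic class which trivializes the bimodule dual of the diagonal. A \emph{right} Calabi--Yau structure is a dual cyclic class which trivializes its linear dual. If only the Hochschild class is given, the structure is called \emph{weak}.

Hanihara and Liu \cite[Theorem~5.1.5]{HL25} proved that $\sg_{dg}\La$ has a right $(d-1)$-Calabi--Yau structure when $\La$ is a symmetric order of dimension $d$ with isolated singularities. This refines a weak structure due to Hanihara and Iyama \cite{HI22}. By a separate argument, they obtain left structures of dimension $d$ in the finitely generated case. In this article, we drop the symmetry of $\La$, allow all Calabi--Yau dimensions, and replace existence by a bijection. We also treat non-isolated singularities of schemes.

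Our first result concerns a single dg category $\cc$, which need not be given as a quotient. We call $\cc$ \emph{locally finite} if each space $H^p\cc(X,Y)$ is finite-dimensional. For such $\cc$, we construct in section~\ref{ss:residue} a \emph{residue pairing} on Hochschild homology, together with its cyclic lift. These give morphisms
\[
\rho\colon\HH(\cc)\longrightarrow\Si D\HH(\cc),\qquad
\widetilde\rho\colon\HN(\cc)\longrightarrow\Si D\HC(\cc),
\]
where $D$ is the $k$-dual. An object $G$ of a triangulated category is a \emph{uniform generator} if every object is obtained from $G$ by finite sums, summands and a bounded number of extensions. No shifts are allowed.

\begin{thmx}[=Theorem~\ref{thm:duality}]\label{thm:A}
Let $\cc$ be a smooth locally finite dg category over a field.
\begin{itemize}
\item[a)] If $\per\cc$ has a uniform generator, then $\rho$ and $\widetilde\rho$ are isomorphisms. For each integer $n$, they induce bijections from the (weak) left $n$-Calabi--Yau structures to the (weak) right $(n-1)$-Calabi--Yau structures on $\cc$.
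\item[b)] Conversely, if $\rho$ takes some non-degenerate class to a non-degenerate class, then $\per\cc$ has a uniform generator.
\end{itemize}
\end{thmx}

For smooth and proper dg categories, the analogous role is played by Shklyarov's pairing \cite{Shklyarov13}, which has degree zero. The drop in dimension in Theorem~\ref{thm:A} is modelled on Milnor's duality for infinite cyclic coverings \cite{Milnor68}. The pairing uses Tate's residue cocycle \cite{Tate68}. Its non-degeneracy rests on a vanishing theorem in the spirit of Ranicki's criterion for finite domination by Novikov rings \cite{Ranicki95}.

The closest earlier construction that we know is Gao's categorical residue \cite{Gao24}, see also \cite{GaoGao26}. From a weak left $n$-Calabi--Yau structure, it produces a weak duality of dimension $n-1$ on another category, Efimov's punctured neighbourhood of infinity \cite{Efimov17}. Theorem~\ref{thm:A} includes the cyclic lifts and works in both directions. Tomonaga \cite{Tomonaga26} gives a bijection between right structures on a cluster category and right structures on the kernel of the quotient defining it. Fushimi \cite{Fushimi26} has a counterpart for negative cluster categories. We need neither a cluster-tilting object nor a simple-minded system.

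\begin{thmx}[=Theorem~\ref{thm:sg}]\label{thm:B}
Let $k$ be perfect. Let $\cc$ be the dg singularity category of one of the following.
\begin{itemize}
\item[1)] An Iwanaga--Gorenstein algebra with isolated singularities which is module-finite over a finitely generated commutative $k$-algebra.
\item[2)] An Iwanaga--Gorenstein algebra with isolated singularities which is module-finite over a complete noetherian commutative local $k$-algebra with residue field finite over $k$.
\item[3)] A quasi-projective Gorenstein $k$-scheme with proper singular locus.
\end{itemize}
Then $\cc$ is smooth and locally finite, and $\per\cc$ has a uniform generator. Hence, for each integer $n$, the (weak) right $(n-1)$-Calabi--Yau structures on $\cc$ are in canonical bijection with the (weak) left $n$-Calabi--Yau structures.
\end{thmx}

In case 1), we can read off the structures from the algebra. Let $d$ be the Krull dimension of the base ring and $\omega$ the rigid dualizing complex of $\La$. For example, we have $\omega=D\La$ if $\La$ is finite-dimensional, and $\omega\simeq\Si^d\La$ if $\La$ is a symmetric order over a polynomial algebra.

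\begin{thmx}[=Theorem~\ref{thm:explicit}]\label{thm:C}
Let $\La$ be as in case 1) of Theorem~\ref{thm:B}, and put $\cc=\sg_{dg}\La$.
\begin{itemize}
\item[a)] For each integer $n$, the weak right $n$-Calabi--Yau structures on $\cc$ are in bijection with the isomorphisms $\Si^{n+1}\La\to\omega$ in $\sg\La^e$.
\item[b)] Each morphism $\Si^d\La\to\omega$ in $\cd(\La^e)$ with perfect cone determines a right $(d-1)$-Calabi--Yau structure on $\cc$.
\item[c)] For $n>d$, we have $\HH_n(\La)\simeq\Hom_{\sg\La^e}(\Si^{n+1}\La,\omega)$. The right $n$-Calabi--Yau structures on $\cc$ are in bijection with the classes in $\HN_n(\La)$ whose image in this space is an isomorphism.
\end{itemize}
\end{thmx}

Bimodule conditions like the one in part a) were studied by Eu--Schedler \cite{ES09} and Amiot--Oppermann \cite{AO14} as sufficient conditions for the triangulated Calabi--Yau property. Our results have the following consequences.

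\begin{corx}[=Corollaries~\ref{cor:schemes}, \ref{cor:selfinjective} and~\ref{cor:Jacobian}]\label{cor:D}
Let $k$ be perfect.
\begin{itemize}
\item[a)] Let $X$ be a quasi-projective Gorenstein scheme of pure dimension $d$. If its singular locus is proper and has an open neighbourhood on which the canonical bundle is trivial, then $\sg_{dg}X$ has a right $(d-1)$-Calabi--Yau structure.
\item[b)] A finite-dimensional self-injective algebra $\La$ is symmetric if and only if $\sg_{dg}\La$ has a right $(-1)$-Calabi--Yau structure.
\item[c)] If the completed Jacobian algebra $\La$ of a quiver with potential is finite-dimensional, then $\sg_{dg}\La$ has a right $3$-Calabi--Yau structure and a left $4$-Calabi--Yau structure.
\end{itemize}
\end{corx}

A weak structure as in part a) was obtained by Gao \cite{Gao24} for proper $X$ with trivial canonical bundle. Part b) is a converse to the theorem of Hanihara and Liu for self-injective algebras. Part c) strengthens, for Jacobian algebras, the theorem of Keller and Reiten \cite{KR07} that the triangulated category $\sg\La$ is $3$-Calabi--Yau. These algebras are in general not even self-injective.

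The restrictions on $k$ and on the base ring in Theorem~\ref{thm:B} ensure smoothness, without which left structures are not defined. The existence theorem of \cite{HL25} has no such restrictions. In that generality we do not obtain a classification. However, Proposition~\ref{prop:general} gives an analogue of part b) of Theorem~\ref{thm:C} which contains their theorem as a special case.

\section{Notation}

We fix a field $k$ and put $D=\Hom_k(?,k)$. Unadorned tensor products and all Hochschild complexes are taken over $k$. Complexes are graded cohomologically and $\Si$ is the shift. Modules are right modules unless stated otherwise. Bimodules over a dg algebra $A$ are viewed as left modules over $A^e=A\ten A\op$, and we put $W^\vee=\RHom_{A^e}(W,A^e)$. A bimodule is \emph{invertible} if it has a two-sided inverse for $\lten_A$. The same notation applies to small dg categories. The subscript $dg$ indicates the standard dg enhancement.

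For an object $G$ of a triangulated category, $\add G$ (respectively $\Add G$) consists of the summands of finite (respectively arbitrary) sums of copies of $G$. For classes of objects $\cx$ and $\cy$, the class $\cx*\cy$ consists of the objects $E$ in triangles $X\to E\to Y\to\Si X$ with $X\in\cx$ and $Y\in\cy$. This operation is associative. We write $[\cx]_m$ for the class of summands of objects of $\cx^{*m}$.

\section{Preliminaries}

\subsection{Singularity categories}\label{ss:sg}

Let $R$ be a commutative noetherian $k$-algebra and $\La$ a module-finite $R$-algebra. Let $\Sing_R\La$ be the set of primes $\fp$ such that $\La_\fp$ has infinite global dimension. We say that $\La$ has \emph{isolated singularities} if each such $\fp$ is maximal with residue field finite over $k$.

Suppose that $\La$ is \emph{Iwanaga--Gorenstein}, that is, of finite self-injective dimension on both sides. Then $\sg\La$ is the stable category of Gorenstein projective modules \cite{Buchweitz21}. So each object is isomorphic to a module, and the morphism spaces are finitely generated $R$-modules supported in $\Sing_R\La$. In particular, $\sg_{dg}\La$ is locally finite if $\La$ has isolated singularities.

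For a quasi-projective Gorenstein scheme $X$, put $\sg X=\cd^b(\coh X)/\per X$. This category does not change if we replace $X$ by an open neighbourhood of its singular locus. Each of its objects is isomorphic to a coherent sheaf, and it is $\Hom$-finite if the singular locus is proper. See \cite[Propositions~1.14, 1.23 and Corollary~1.24]{Orlov04}.

\subsection{Calabi--Yau structures}\label{ss:CY}

Let $A$ be a dg algebra or a small dg category. Its normalized Hochschild complex $\HH(A)$, with Connes' operator, is a mixed complex $\MC(A)$. This means that it is a dg module over the exterior algebra $k[\varepsilon]$, where $|\varepsilon|=-1$. The negative cyclic complex and the dual of the cyclic complex are
\[
\HN(A)=\RHom_{k[\varepsilon]}(k,\MC(A)),\qquad D\HC(A)=\RHom_{k[\varepsilon]}(k,D\MC(A)).
\]
For a bimodule $W$, we have the Hochschild complex $\HH(A,W)\simeq A\lten_{A^e}W$. We use the following standard facts.
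\begin{itemize}
\item[(H1)] The functor $\MC$ is Morita invariant and takes exact sequences of dg categories to triangles \cite{Keller99}.
\item[(H2)] The shuffle product underlies a natural isomorphism $\MC(A)\ten\MC(A')\simeq\MC(A\ten A')$ in the derived category of mixed complexes. This is the cyclic Eilenberg--Zilber theorem, see \cite{Kassel87} and \cite[section~4.3]{Loday98}.
\item[(H3)] Reversing tensors gives an isomorphism $\HH(A)\simeq\HH(A\op)$ which anticommutes with Connes' operator \cite[section~5.2]{Loday98}. Changing the sign of the periodicity variable lifts it to $\HN(A)\simeq\HN(A\op)$.
\item[(H4)] If a mixed complex $N$ has no homology in degrees $<p$, then neither does $\RHom_{k[\varepsilon]}(k,N)$, and $H^p\RHom_{k[\varepsilon]}(k,N)\to H^pN$ is bijective. This follows from the complete filtration with subquotients $\Si^{-2i}N$, $i\geq0$.
\end{itemize}

A class $\xi\in\HH_n(A)$ defines the cap product
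\[
\xi\cap\colon\RHom_{A^e}(A,W)\longrightarrow\Si^{-n}\HH(A,W),\qquad g\longmapsto g_*(\xi),
\]
which is natural in $W$. For $W=A^e$, it is a bimodule morphism $\widehat\xi\colon A^\vee\to\Si^{-n}A$. Suppose that $A$ is \emph{smooth}, that is, perfect over $A^e$. Then $\xi\cap$ identifies with $\widehat\xi\lten_{A^e}W$, and $\xi\mapsto\widehat\xi$ is a bijection onto $\Hom_{\cd(A^e)}(A^\vee,\Si^{-n}A)$. We call $\xi$ \emph{non-degenerate}, or a \emph{weak left $n$-Calabi--Yau structure}, if $\widehat\xi$ is an isomorphism. A \emph{left $n$-Calabi--Yau structure} is a class in $\HN_n(A)$ with non-degenerate image.

For arbitrary $A$, let $\ev\colon\HH(A,DA)\to k$ be evaluation at the identity. By adjunction, we have the bijection
\begin{equation}\label{eq:adjunction}
\Hom_{\cd(A^e)}(A,\Si^{-n}DA)\longrightarrow H^{-n}(D\HH(A)),\qquad g\longmapsto\ev\circ\HH(A,g).
\end{equation}
The images of the isomorphisms are called \emph{non-degenerate}, or \emph{weak right $n$-Calabi--Yau structures}. A \emph{right $n$-Calabi--Yau structure} is a class in $H^{-n}(D\HC(A))$ with non-degenerate image. All these notions are Morita invariant.

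A smooth dg category $\ca$ is Morita equivalent to a dg algebra. Moreover, $\per\ca$ has a \emph{strong generator} $G$, which means that $\per\ca=[\cg]_m$ for some $m$, where $\cg$ is the class of finite sums of shifts of $G$ \cite[section~3]{Lunts10}. If $Q\colon\ca\to\cc$ is a dg quotient, then the derived induction functor $Q^{e*}\colon\cd(\ca^e)\to\cd(\cc^e)$ takes $\ca$ to $\cc$. If in addition $\ca$ is smooth, then $\cc$ is smooth and $Q^{e*}\ca^\vee\simeq\cc^\vee$ \cite[Proposition~3.10]{Keller11}.

\subsection{Uniform generators}

An object $G$ of a triangulated category $\ct$ is a \emph{uniform generator} if $\ct=[\add G]_m$ for some $m$. This is a triangulated analogue of the strong generators of module categories in \cite{IT16}. The existence of such an object passes to $\ct\op$ and to the idempotent completion of $\ct$.

\begin{lemma}\label{lem:big}
Let $A$ be a dg algebra. Then $\per A$ has a uniform generator if and only if every direct sum of perfect modules lies in $\thick(\Add A)$.
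\end{lemma}

\begin{proof}
The union of the classes $[\Add G]_m$, for $G\in\per A$ and $m\geq1$, is thick and contains $\Add A$. It equals $\thick(\Add A)$, because $V\ten G\in\thick(V\ten A)$ for each vector space $V$. Since sums of triangles are triangles, the condition is necessary.

Conversely, apply the condition to the sum of representatives of all perfect modules. We get $\per A\subseteq[\Add G]_m$ for some $G$ and $m$. A morphism from a compact object to an object of $(\Add G)^{*m}$ factors through an object of $(\add G)^{*m}$, see \cite[section~1]{Neeman21}. Thus $\per A=[\add G]_m$.
\end{proof}

\begin{lemma}\label{lem:heart}
Let $\ct$ be a triangulated category with a bounded t-structure and a strong generator $G$. Then the heart is contained in $[\add G']_m$ for some object $G'$ and some $m$.
\end{lemma}

\begin{proof}
For $I\subseteq\Z$, let $\cg_I$ be the class of finite sums of objects $\Si^iG$ with $i\in I$. Choose $c>0$ such that $\Hom(G,\Si^pG)=0$ for $p\leq-c$. We claim that, for all $I$, $a$ and $m$,
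\begin{equation}\label{eq:sort}
\cg_I^{*m}\subseteq\cg_{I\cap[a,\infty)}^{*m}*\cg_{I\cap(-\infty,a+mc)}^{*m}.
\end{equation}
Omit $I$ from the notation. By induction on $m$, the left hand side is contained in
\[
\cg_{\geq a}^{*(m-1)}*\cg_{<a+(m-1)c}^{*(m-1)}*\cg_{\geq a+mc}*\cg_{<a+mc}.
\]
By the choice of $c$, the extensions formed from the two middle factors split. So we may interchange these factors, which proves the claim.

Let $\ct=[\cg_\Z]_m$. Choose $a$ and $b$ such that each $X$ in the heart satisfies $\Hom(\Si^iG,X)=0$ for $i\geq a$ and $\Hom(X,\Si^iG)=0$ for $i<b+mc$. A split epimorphism onto $X$ from an object of $\cg_\Z^{*m}$ factors through its second piece in~\eqref{eq:sort}. Hence $X\in[\cg_I]_m$ for $I=(-\infty,a+mc)$. Now apply~\eqref{eq:sort} to this $I$, with $b$ in place of $a$. A split monomorphism from $X$ factors through the first piece. So we can take for $G'$ the sum of the $\Si^iG$ with $b\leq i<a+mc$.
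\end{proof}

\section{Right Calabi--Yau structures as residues of left ones}

\subsection{Completed tensor products}\label{ss:completed}

For complexes $L$ and $N$, let $L\ten^\infty N$ be the complex with components
\[
(L\ten^\infty N)^p=\prod_{i\in\Z}L^{p-i}\ten N^i .
\]
Let $L\ten^+N$ and $L\ten^-N$ be the subcomplexes of the families which vanish for $i\ll0$ and for $i\gg0$, respectively. We have a natural exact sequence
\begin{equation}\label{eq:MV}
0\longrightarrow L\ten N\longrightarrow(L\ten^+N)\oplus(L\ten^-N)\longrightarrow L\ten^\infty N\longrightarrow0 .
\end{equation}
All terms are dg functors in each variable. So they preserve homotopy equivalences, and hence quasi-isomorphisms, since $k$ is a field. If each $H^pV$ is finite-dimensional, then the natural map
\begin{equation}\label{eq:Hom}
DV\ten^\infty N\longrightarrow\Hom_k(V,N)
\end{equation}
is a quasi-isomorphism, as one sees by replacing $V$ with $H^*V$.

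Let $A$ be a smooth locally finite dg algebra. If $L$ is a left and $N$ a right dg $A$-module, then \eqref{eq:MV} is a sequence of bimodules. For $s\in\{+,-,\infty\}$, we put
\[
\Phi(L,N)=\RHom_{A^e}(A,L\ten N),\qquad\Phi^s(L,N)=\RHom_{A^e}(A,L\ten^sN).
\]
These are triangle functors of $L\in\cd(A\op)$ and of $N\in\cd(A)$. Smoothness gives $\Phi(L,N)\simeq N\lten_AA^\vee\lten_AL$. By~\eqref{eq:Hom}, we have $\Phi^\infty(DA,N)\simeq\RHom_A(A,N)=N$. Thus we obtain a natural triangle
\begin{equation}\label{eq:triangle}
\Phi(DA,N)\longrightarrow\Phi^+(DA,N)\oplus\Phi^-(DA,N)\longrightarrow N\longrightarrow\Si\Phi(DA,N).
\end{equation}
For $L=DA$ and $N=A$, the sequence~\eqref{eq:MV} has a second, \emph{inner}, bimodule structure. It commutes with the \emph{outer} one used so far. Hence the last arrow of~\eqref{eq:triangle} gives a morphism
\[
\theta\colon A\longrightarrow\Si A^\vee\lten_ADA\qquad\text{in }\cd(A^e).
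\]

\begin{proposition}\label{prop:theta}
For a smooth locally finite dg algebra $A$, the following are equivalent.
\begin{itemize}
\item[i)] The category $\per A$ has a uniform generator.
\item[ii)] The morphism $\theta$ is an isomorphism and the bimodule $DA$ is invertible.
\end{itemize}
\end{proposition}

\begin{proof}
Assume i). Let $\cs\subseteq\cd(A\op)$ be the thick subcategory of the $L$ such that both functors $\Phi^\pm(L,?)$ commute with direct sums. It contains $DA$ by~\eqref{eq:triangle}. For a vector space $V$ placed in degree $0$, we have
\[
(V\ten DA)\ten^\pm N\simeq DA\ten^\pm(V\ten N).
\]
So $\cs$ contains $\Add DA$. Since $\per A\op\simeq(\per A)\op$, Lemma~\ref{lem:big} shows that the left module $\bigoplus_{i\in\Z}\Si^iA$ lies in $\thick(\Add A)$. Applying $DA\lten_A?$, we find that $L=\bigoplus_{i\in\Z}\Si^iDA$ lies in $\cs$. Put $N=\bigoplus_{j\in\Z}\Si^jA$. Then
\begin{equation}\label{eq:sum}
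H^*\Phi^\pm(L,N)=\bigoplus_{j\in\Z}H^*\Phi^\pm(L,\Si^jA).
\end{equation}

Moving the summands by one step gives a closed automorphism of $L$ of degree $-1$ and a closed automorphism of $N$ of degree $1$. Their tensor product $z$ is a closed bimodule automorphism of $L\ten^\pm N$ of degree $0$. It raises the degree in $N$ by one. Hence $1-z$ is invertible on $L\ten^+N$, with inverse $\sum_{m\geq0}z^m$. It is also invertible on $L\ten^-N$, with inverse $-\sum_{m<0}z^m$. So $1-z$ acts bijectively on~\eqref{eq:sum}.

On the other hand, $z$ maps the summand of index $j$ in~\eqref{eq:sum} bijectively onto that of index $j-1$. For $x\neq0$, the element $(1-z)x$ therefore has at least two non-zero components. As $1-z$ is surjective, all summands vanish. In particular, $\Phi^\pm(DA,A)=0$, so that $\theta$ is an isomorphism. The same argument for $A\op$ gives $A\simeq\Si DA\lten_AA^\vee$. Thus $DA$ is invertible.

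Now assume ii). Then $\Phi^\pm(DA,A)=0$, and the left module $A$ lies in $\thick(DA)$. So $\Phi^\pm(A,A)=0$. The multiplication of $A^e$ extends to $E^\pm=A\ten^\pm A\op$. For each left dg $E^\pm$-module $W$, we get
\begin{equation}\label{eq:vanishing}
\RHom_{A^e}(A,W)\simeq(A^\vee\lten_{A^e}E^\pm)\lten_{E^\pm}W\simeq\Phi^\pm(A,A)\lten_{E^\pm}W=0.
\end{equation}

Let $M$ and $N$ be dg $A$-modules. An element of degree $p$ of $\Hom_k(M,N)$ is a family of maps $M^{i-p}\to N^i$. Let $\Hom^+(M,N)$ and $\Hom^-(M,N)$ be the subbimodules of the families which vanish for $i\ll0$ and for $i\gg0$, respectively. Their sum is $\Hom_k(M,N)$. Denote their intersection by $\Hom^b(M,N)$. The action of $A^e$ on $\Hom^\pm(M,N)$ extends to $E^\pm$, because only finitely many terms contribute to each component. So \eqref{eq:vanishing} yields a natural isomorphism
\begin{equation}\label{eq:bounded}
\RHom_A(M,N)\simeq\Si\RHom_{A^e}(A,\Hom^b(M,N)).
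\end{equation}

Fix $M$. Let $\ck$ be the class of the $K\in\cd(A^e)$ with the following property: for all $N$ and $p$, each morphism $K\to\Si^p\Hom^b(M,N)$ is annihilated by some morphism $N\to N'$ whose cone lies in $\thick(\Add A)$. This class is closed under shifts and summands. Composing two morphisms of this type shows that it is closed under extensions.

The class $\ck$ contains $A^e$. Indeed, a homology class of $\Hom^b(M,N)$ is a map $H^*M\to H^*N$ with image in $\bigoplus_{|i|\leq r}H^iN$ for some $r$. It is annihilated by passing to the cone of a morphism $\bigoplus_{|i|\leq r}H^i(N)\ten\Si^{-i}A\to N$ which is surjective on these homology groups. By smoothness, it follows that $A\in\ck$.

Apply this to the morphism which corresponds to the identity of $M$ under~\eqref{eq:bounded}. We find a zero morphism $M\to N'$ with cone in $\thick(\Add A)$. Hence every $M$ lies in $\thick(\Add A)$, and Lemma~\ref{lem:big} gives i).
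\end{proof}

\subsection{The residue pairing}\label{ss:residue}

Let $\cv$ be a small full dg subcategory of the dg category of complexes with finite-dimensional homology in each degree. We assume that it is closed under $V\mapsto H^*V$. Consider the $\cv$-bimodules
\[
\cF(V,W)=DV\ten W,\qquad\cF^s(V,W)=DV\ten^sW.
\]
By~\eqref{eq:Hom}, the bimodule $\cF^\infty$ is quasi-isomorphic to the diagonal. So \eqref{eq:MV} defines a morphism $\kappa\colon\cv\to\Si\cF$ in $\cd(\cv^e)$. The evaluations $DV\ten V\to k$ on chains of length zero define a morphism $\tr\colon\HH(\cv,\cF)\to k$. We put
\[
\res=\Si\tr\circ\HH(\cv,\kappa)\colon\HH(\cv)\longrightarrow\Si k.
\]

\begin{lemma}\label{lem:res}
The morphism $\res$ lifts canonically to a morphism $\MC(\cv)\to\Si k$ in the derived category of mixed complexes.
\end{lemma}

\begin{proof}
We may replace $\cv$ by its quasi-equivalent full subcategory of complexes with zero differential. Then $\cF^\infty=\cv$. Let $\pi$ denote the projection of a graded space onto its part of non-negative degree. The map $f\mapsto(\pi f,(1-\pi)f)$ is a linear section of $\cF^+\oplus\cF^-\to\cv$. Applied to the coefficient of a normalized Hochschild chain, it gives a section $\sigma$ on chains. Up to sign, $\HH(\cv,\kappa)$ is represented by $b\sigma-\sigma b$, where $b$ is the Hochschild differential.

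This map lowers the length of a chain by one. So $\res$ is represented by a chain map which vanishes except on chains $f_0\ten f_1$ of length one. There it is Tate's cocycle
\[
\res(f_0\ten f_1)=\pm\tr([\pi,f_1]f_0).
\]
Connes' operator raises the length by one and sends a chain $f$ of length zero to $\pm1\ten f$. We have $\tr([\pi,f])=0$, since $f$ commutes with $\pi$ if $|f|=0$ and the trace vanishes in the other degrees. So our chain map is a morphism of mixed complexes.
\end{proof}

Let $\cc$ be a locally finite dg category. For large enough $\cv$, the morphism complexes define a dg functor $\cc\ten\cc\op\to\cv$. By (H2) and Lemma~\ref{lem:res}, we obtain the \emph{residue pairing}
\[
\MC(\cc)\ten\MC(\cc\op)\simeq\MC(\cc\ten\cc\op)\longrightarrow\MC(\cv)\longrightarrow\Si k .
\]
It does not depend on $\cv$. It is compatible with quasi-fully faithful dg functors, and hence Morita invariant. Its adjoint is a morphism $\MC(\cc\op)\to\Si D\MC(\cc)$. Applying $\RHom_{k[\varepsilon]}(k,?)$ and using (H3), we get a commutative square
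\begin{equation}\label{eq:square}
\begin{tikzcd}
\HN(\cc)\arrow{r}{\widetilde\rho}\arrow{d}&\Si D\HC(\cc)\arrow{d}\\
\HH(\cc)\arrow{r}{\rho}&\Si D\HH(\cc).
\end{tikzcd}
\end{equation}
By construction, if $\rho$ is an isomorphism in $\cd(k)$, then so is $\widetilde\rho$.

\begin{lemma}\label{lem:formula}
Let $A$ be a smooth locally finite dg algebra and $\xi\in\HH_n(A)$. Under~\eqref{eq:adjunction}, the class $\rho(\xi)$ corresponds, up to a sign depending only on $n$, to the composition
\[
A\xrightarrow{\ \theta\ }\Si A^\vee\lten_ADA\xrightarrow{\ \Si\widehat\xi\ten DA\ }\Si^{1-n}DA.
\]
\end{lemma}

\begin{proof}
Put $A'=A\op$ and $B=A\ten A'$. The pairing is defined by the action of $B$ on the complex $A$, where the first factor acts by left and the second by right multiplication. Restricting $\kappa$ along this action gives a morphism $\kappa_B\colon B\to\Si(DA\ten A)$ in $\cd(B^e)$. On $DA\ten A$, the factor $A'$ gives the outer and the factor $A$ the inner bimodule structure.

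For a $B$-bimodule $W$, the shuffle map gives a natural isomorphism
\[
\HH(A,\HH(A',W))\simeq\HH(B,W).
\]
For $W=B$, it is the one in (H2). For $W=DA\ten A$, we have $\HH(A',W)\simeq A\lten_ADA=DA$, and $\tr$ becomes $\ev$. Thus $\rho(\xi)=\pm\ev\circ\HH(A,g)$, where $g$ is the composition of $\HH(A',\kappa_B)$ with
\[
A\longrightarrow\Si^{-n}A\ten\HH(A')=\Si^{-n}\HH(A',B),\qquad a\longmapsto a\ten\xi .
\]
The last map is $(\xi\cap)\circ\iota$, where $\iota(a)$ is the $A'$-bimodule map $a'\mapsto a\ten a'$. Naturality of the cap product gives a commutative diagram in $\cd(A^e)$
\[
\begin{tikzcd}
A\arrow{r}{\iota}&\RHom_{(A')^e}(A',B)\arrow{r}{\kappa_B}\arrow{d}{\xi\cap}&\Si\RHom_{(A')^e}(A',DA\ten A)\arrow{d}{\xi\cap}\\
&\Si^{-n}\HH(A',B)\arrow{r}{\kappa_B}&\Si^{1-n}\HH(A',DA\ten A).
\end{tikzcd}
\]
The map $\iota$, followed by the action $B\to\Hom_k(A,A)$, is the canonical isomorphism $A\to\RHom_A(A,A)$. So the top row is $\theta$. By smoothness, the right vertical arrow is $\Si\widehat\xi\lten_ADA$.
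\end{proof}

\subsection{The correspondence between left and right structures}

\begin{theorem}\label{thm:duality}
Let $\cc$ be a smooth locally finite dg category.
\begin{itemize}
\item[a)] If $\per\cc$ has a uniform generator, then $\rho$ and $\widetilde\rho$ are isomorphisms. For each integer $n$, they induce bijections from the (weak) left $n$-Calabi--Yau structures to the (weak) right $(n-1)$-Calabi--Yau structures on $\cc$.
\item[b)] If $\rho$ takes some non-degenerate class to a non-degenerate class, then $\per\cc$ has a uniform generator.
\end{itemize}
\end{theorem}

\begin{proof}
By Morita invariance, we may assume that $\cc$ is a dg algebra $A$.

a) By Proposition~\ref{prop:theta}, the morphism $\theta$ is an isomorphism and $?\lten_ADA$ is an autoequivalence of $\cd(A^e)$. So $\widehat\xi\mapsto(\Si\widehat\xi\ten DA)\circ\theta$ is a bijection
\[
\Hom_{\cd(A^e)}(A^\vee,\Si^{-n}A)\longrightarrow\Hom_{\cd(A^e)}(A,\Si^{1-n}DA)
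\]
which preserves and detects isomorphisms. By Lemma~\ref{lem:formula}, the morphism $\rho$ is an isomorphism which preserves and detects non-degeneracy. The assertions on $\widetilde\rho$ follow from the square~\eqref{eq:square}.

b) Suppose that $\xi$ and $\rho(\xi)$ are non-degenerate. Then $\theta$ is an isomorphism by Lemma~\ref{lem:formula}, and $DA$ is isomorphic to a shift of $A$. So Proposition~\ref{prop:theta} applies.
\end{proof}

\begin{remarks}\mbox{}
\begin{itemize}
\item[a)] In the situation of part a), we have $\HH_n(\cc)\simeq D\HH_{1-n}(\cc)$. Moreover, $\per\cc$ has a Serre functor, whose inverse is given by $\Si\cc^\vee$. No Calabi--Yau assumption is needed for this.
\item[b)] A non-zero proper dg algebra never satisfies the hypothesis of part a). Indeed, the homology of the objects of $[\add G]_m$ is then confined to a fixed finite set of degrees.
\item[c)] The simplest example is $k[t,t^{-1}]$ with $|t|=2$. The form $dt/t$ is a left $1$-Calabi--Yau structure, and its residue is a right $0$-Calabi--Yau structure.
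\end{itemize}
\end{remarks}

\section{Calabi--Yau structures on singularity categories}

\subsection{Reduction to modules of finite length}

Let $R$ be a commutative noetherian $k$-algebra, $\La$ a module-finite $R$-algebra and $Z$ a set of maximal ideals of $R$. Let $\ca_Z\subseteq\cd^b_{dg}(\mod\La)$ consist of the complexes whose homology has finite length and is supported in $Z$. Let $\cb_Z\subseteq\ca_Z$ consist of the perfect ones. For a sequence $x=(x_1,\dots,x_e)$ in $R$, we write $K(x)$ for the Koszul complex, placed in degrees $-e,\dots,0$, and $x^j$ for the sequence of $j$-th powers. The following lemma is well known, compare the appendix of \cite{KMV11}.

\begin{lemma}\label{lem:Koszul}
Let $W\in\cd^b(\mod\La)$.
\begin{itemize}
\item[a)] If the $x_i$ annihilate the identity of $W$ in $\sg\La$, then $W$ is a summand of $W\ten_RK(x)$ in $\sg\La$.
\item[b)] Suppose that $W_\fp$ is perfect for all primes $\fp\notin Z$. Then a finite product of ideals in $Z$ annihilates the identity of $W$ in $\sg\La$. In particular, $W$ is a summand in $\sg\La$ of an object of $\ca_Z$.
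\item[c)] If $\Sing_R\La\subseteq Z$, then $\ca_Z/\cb_Z\to\sg_{dg}\La$ is a Morita equivalence.
\end{itemize}
\end{lemma}

\begin{proof}
a) In $\sg\La$, the object $W\ten_RK(x_1)$ is the cone of the zero endomorphism of $W$. Tensoring with a Koszul complex is well defined on $\sg\La$, so we conclude by induction.

b) Up to shift in $\sg\La$, we may replace $W$ by a module and then by any of its syzygies. The non-projective loci of the syzygies form a decreasing chain of closed sets, which stabilizes. So we may assume that $W_\fp$ is projective for all $\fp\notin Z$. The stable endomorphism algebra of $W$ is then a finitely generated $R$-module supported in $Z$. This gives the first assertion. The second follows from a).

c) Let $Y\in\ca_Z$, and let $x$ generate an ideal which defines the support of $Y$. For a perfect complex $P$, the homology of $\RHom_\La(P,Y)$ is $(x)$-torsion. Hence
\begin{equation}\label{eq:colim}
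\RHom_\La(P,Y)\simeq\operatorname{hocolim}_j\RHom_\La(P\ten_RK(x^j),Y).
\end{equation}
So each morphism $P\to Y$ factors through an object of $\cb_Z$. By Verdier's criterion, the functor between the quotients is fully faithful. It is dense up to summands by b).
\end{proof}

\subsection{Left and right structures on singularity categories}

We first prove smoothness over a complete base. The argument adapts the method of Elagin--Lunts--Schn\"urer \cite{ELS20} to completed tensor products.

\begin{proposition}\label{prop:smooth}
Let $k$ be perfect and $(R,\fm)$ a complete noetherian commutative local $k$-algebra with $R/\fm$ finite over $k$. Let $\La$ be a module-finite $R$-algebra with isolated singularities. Then $\sg_{dg}\La$ is smooth over $k$.
\end{proposition}

\begin{proof}
Since $R$ is finite over a power series algebra, we may assume that $R=k[[x_1,\dots,x_e]]$. Let $T=R\cten R$ be the power series algebra in $2e$ variables. For finitely generated $R$-modules, the adically completed tensor product is $L\cten N=(L\ten N)\ten_{R\ten R}T$. It is exact in $L$, because $R\cten N=N[[x_1,\dots,x_e]]$ is flat over the first factor. By symmetry, it is exact in $N$. Put $\Ga=\La\cten\La\op$. This is a module-finite $T$-algebra, and $\La$ is a finitely generated left $\Ga$-module.

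\emph{Step 1. For each non-maximal prime $\fq$ of $T$, the $\Ga_\fq$-module $\La_\fq$ is perfect.} It vanishes unless $\fq$ is the preimage of a prime $\fp\neq\fm$ under the multiplication $T\to R$. In that case, we show that $\Ga_\fq$ has finite global dimension. For finitely generated $R_\fp$-modules, put
\[
F(L,N)=(L\ten N)\ten_{R_\fp\ten R_\fp}T_\fq .
\]
This functor is exact in each variable, and $F(\La_\fp,\La_\fp\op)=\Ga_\fq$. Let $\bar\La=\La_\fp/\rad\La_\fp$. As $\La_\fp$ has finite global dimension, the algebra $\bar\Ga=F(\bar\La,\bar\La\op)$ has finite projective dimension over $\Ga_\fq$. The kernel of $\Ga_\fq\to\bar\Ga$ is nilpotent modulo $\fq$. So all simple $\Ga_\fq$-modules are $\bar\Ga$-modules, and it suffices to show that $\bar\Ga$ has finite global dimension.

The algebra $\bar\Ga$ is a finite product of Azumaya algebras over rings $F(K,K')$, where $K$ and $K'$ are centres of simple factors of $\bar\La$. These rings are finite over $T_\fq$, and it remains to see that they are regular. The field $K$ is the fraction field of a complete local domain $O$ which is finite over $R/\fp$. Since $k$ is perfect, the Cohen--Gabber theorem \cite[Th\'eor\`eme~7.1]{GO08} provides a power series $k$-algebra $U\subseteq O$ over which $O$ is finite and generically separable. (In characteristic $0$, any system of parameters gives one.) Choose $U'\subseteq O'\subseteq K'$ in the same way. Then $F(K,K')$ is a localization of
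\[
(K\ten K')\ten_{O\ten O'}(O\cten O')=(K\ten K')\ten_{U\ten U'}(U\cten U').
\]
This ring is finite \'etale over a localization of the power series algebra $U\cten U'$. Hence it is regular.

\emph{Step 2.} Let $S$ be the right module $\La/\rad\La$. Since $k$ is perfect, each simple $\Ga$-module is a summand of $DS\ten S$. By Step~1 and part b) of Lemma~\ref{lem:Koszul}, applied over $T$, we have $\La\in\thick(\Ga,DS\ten S)$ in the derived category of $\Ga$. By restriction, the same holds in $\cd(\La^e)$.

Put $Z=\{\fm\}$ and let $Q\colon\ca_Z\to\ca_Z/\cb_Z$ be the quotient. Define a contravariant triangle functor $\Psi$ from $\cd(\La^e)$ to $\cd(\ca_Z^e)$ by
\[
\Psi(W)(X,Y)=\RHom_\La(X\lten_\La W,Y).
\]
Then $\Psi(\La)$ is the diagonal bimodule. The homology of $X\lten_\La DS$ is bounded above and finite-dimensional in each degree, and that of $\RHom_\La(S,Y)$ is bounded below. Therefore
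\[
\Psi(DS\ten S)(X,Y)\simeq\RHom_\La(X,S)\ten\RHom_\La(S,Y),
\]
so $\Psi(DS\ten S)$ is representable.

Finally, $\Ga$ is flat as a left $\La$-module, and $X\cten\La=X\ten\La$ for each module $X$ of finite length. Hence $\Psi(\Ga)\simeq\Psi(\La^e)$, which is the bimodule $(X,Y)\mapsto DX\ten Y$. By~\eqref{eq:colim} with $P=\La$, the left $\ca_Z$-module $Y\mapsto Y$ is a homotopy colimit of modules represented by objects of $\cb_Z$. So $Q^{e*}\Psi(\Ga)=0$. It follows that the diagonal bimodule $Q^{e*}\Psi(\La)$ of $\ca_Z/\cb_Z$ is perfect. We conclude by part c) of Lemma~\ref{lem:Koszul}.
\end{proof}

\begin{theorem}\label{thm:sg}
Let $k$ be perfect. Let $\cc$ be one of the following dg categories.
\begin{itemize}
\item[1)] $\sg_{dg}\La$, where $\La$ is Iwanaga--Gorenstein with isolated singularities and module-finite over a finitely generated commutative $k$-algebra $R$.
\item[2)] The same, but with $R$ as in Proposition~\ref{prop:smooth}.
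\item[3)] $\sg_{dg}X$, where $X$ is a quasi-projective Gorenstein $k$-scheme with proper singular locus.
\end{itemize}
Then $\cc$ is smooth and locally finite, and $\per\cc$ has a uniform generator. Hence, for each integer $n$, the residue pairing gives a bijection from the (weak) left $n$-Calabi--Yau structures to the (weak) right $(n-1)$-Calabi--Yau structures on $\cc$.
\end{theorem}

\begin{proof}
By section~\ref{ss:sg}, the dg category $\cc$ is locally finite, and each object of $H^0\cc$ is isomorphic to a module or a coherent sheaf. By Theorem~\ref{thm:duality}, it suffices to show that $\cc$ is smooth and that $H^0\cc$ has a uniform generator.

In cases 1) and 3), the dg bounded derived category is smooth, by \cite[Theorem~5.1]{ELS20} and \cite[Theorem~6.3]{Lunts10} respectively. So its quotient $\cc$ is smooth. By Lemma~\ref{lem:heart}, all finitely generated modules, or all coherent sheaves, lie in one class $[\add G']_m$. Thus the image of $G'$ is a uniform generator of $H^0\cc$.

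In case 2), smoothness is Proposition~\ref{prop:smooth}. So $\per\cc$ has a strong generator $G$, which we may take in $\sg\La$. Say that it generates in $m$ steps. By Lemma~\ref{lem:Koszul}, some power $\fm^r$ annihilates the identity of $G$. Then $\fm^{rm}$ annihilates the identity of every object. Let $x=(x_1,\dots,x_e)$ generate $\fm^{rm}$. In $\sg\La$, each module $M$ is a summand of $M\ten_RK(x)$. The homology of this complex lies in degrees $-e,\dots,0$ and consists of modules over $\La/(x)$. If $\ell$ is the Loewy length of this algebra and $S=\La/\rad\La$, we obtain
\[
\sg\La=[\add(S\oplus\Si S\oplus\dots\oplus\Si^eS)]_{(e+1)\ell}.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:schemes}
Let $k$ be perfect and $X$ a quasi-projective Gorenstein $k$-scheme of pure dimension $d$. Suppose that the singular locus is proper and has an open neighbourhood on which the canonical bundle is trivial. Then $\sg_{dg}X$ has a right $(d-1)$-Calabi--Yau structure.
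\end{corollary}

\begin{proof}
We may replace $X$ by the given neighbourhood. By \cite[Proposition~5.12]{BD19}, a trivialization of the canonical bundle gives a left $d$-Calabi--Yau structure on $\cd^b_{dg}(\coh X)$. By section~\ref{ss:CY}, its image in the dg quotient is again non-degenerate. Now apply Theorem~\ref{thm:sg}.
\end{proof}

\subsection{Description in terms of bimodules}\label{ss:bimodules}

Let $k$ be perfect and $R$ a finitely generated commutative $k$-algebra of Krull dimension $d$. Let $\La$ be a module-finite Iwanaga--Gorenstein $R$-algebra. Put $\ca=\cd^b_{dg}(\mod\La)$ and $\cc=\sg_{dg}\La$, and let $Q\colon\ca\to\cc$ be the quotient.

For a Noether normalization $P\subseteq R$, the complex $\omega=\RHom_P(\La,\Si^dP)$ is the rigid dualizing complex of $\La$ \cite[section~5]{Yekutieli99}. Its homology lies in degrees $\geq-d$. Over an Iwanaga--Gorenstein algebra, every dualizing complex is invertible \cite[Theorem~4.5]{Yekutieli99}. The rigidity isomorphism $\omega\simeq\RHom_{\La^e}(\La,\omega\ten\omega)$ then says that the inverse of $\omega$ is $\La^\vee$, compare \cite[Proposition~8.4]{VdB97}. In particular, $\La^\vee$ is perfect on each side.

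The next proposition is a variant of Keller's description of singular Hochschild cohomology \cite{Keller18}, and we follow his method. The first paragraph of the proof corresponds to \cite[Lemma~5.2.3]{HL25}, which is attributed there to Hanihara and Keller.

\begin{proposition}\label{prop:bimodules}
For each integer $n$, there is a commutative square
\[
\begin{tikzcd}
\Hom_{\cd(\La^e)}(\Si^n\La,\omega)\arrow{r}{\sim}\arrow{d}&\HH_n(\ca)\arrow{d}\\
\Hom_{\sg\La^e}(\Si^n\La,\omega)\arrow{r}{\sim}&\HH_n(\cc).
\end{tikzcd}
\]
In the bottom row, the isomorphisms correspond exactly to the non-degenerate classes.
\end{proposition}

\begin{proof}
Let $r\colon\cd(\ca^e)\to\cd(\La^e)$ be evaluation at $(\La,\La)$. Write $U^*=\RHom_\La(U,\La)$. As $\La$ is Iwanaga--Gorenstein, this is a duality between the bounded derived categories. The functor $r$ takes the representable bimodule $\ca(U,-)\ten\ca(?,V)$ to $U^*\ten V$. Resolutions by finitely generated projective modules show that
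\[
\RHom_\La(U',U)\ten\RHom_\La(V,V')\simeq\RHom_{\La^e}(U^*\ten V,U'^*\ten V').
\]
So $r$ restricts to a fully faithful functor $\per\ca^e\to\cd^b(\mod\La^e)$. Consequently, for perfect $W$, we have
\begin{equation}\label{eq:values}
W(X,Y)\simeq\RHom_{\La^e}(Y^*\ten X,rW),\qquad r(W^\vee)\simeq(rW)^\vee .
\end{equation}
Since $\ca$ is smooth \cite[Theorem~5.1]{ELS20}, this applies to $\ca$ and $\ca^\vee$. Their images are $\La$ and $\La^\vee$.

For $W\in\per\ca^e$, let $W'$ be the $\ca$-bimodule induced from $rW$. Complete the counit to a triangle $W'\to W\to W''\to\Si W'$. This is the localization triangle for the localizing subcategory generated by the bimodule represented by $(\La,\La)$. By Neeman's theorem \cite[Theorem~2.1]{Neeman92}, the quotient of the categories of compact objects embeds fully faithfully into the large quotient. Thus
\[
\Hom_{\sg\La^e}(rW_1,rW)\simeq\Hom_{\cd(\ca^e)}(W_1,W'')\qquad\text{for }W_1\in\per\ca^e.
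\]

Suppose that $rW$ is perfect on each side. By~\eqref{eq:values}, the modules $W(?,\La)$ and $W(\La,-)$ are represented by perfect complexes. So they are induced from $\La$. Hence $W''$ vanishes as soon as one of its arguments is perfect, which means that it is the restriction of a $\cc$-bimodule. Since $Q^{e*}W'=0$, this $\cc$-bimodule is $Q^{e*}W$. Therefore $Q^{e*}$ induces a bijection
\[
\Hom_{\sg\La^e}(rW_1,rW)\simeq\Hom_{\cd(\cc^e)}(Q^{e*}W_1,Q^{e*}W).
\]

In particular, the induced functor is fully faithful on the shifts of $\La$ and $\La^\vee$ in $\sg\La^e$. So it detects isomorphisms between them. We obtain compatible bijections
\[
\Hom_{\cd(\La^e)}(\Si^n\La^\vee,\La)\simeq\HH_n(\ca),\qquad\Hom_{\sg\La^e}(\Si^n\La^\vee,\La)\simeq\HH_n(\cc),
\]
under which isomorphisms correspond to non-degenerate classes. Finally, $?\lten_\La\omega$ is an autoequivalence of $\cd^b(\mod\La^e)$ which preserves $\per\La^e$. It takes $\La^\vee$ to $\La$ and $\La$ to $\omega$.
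\end{proof}

\begin{theorem}\label{thm:explicit}
Suppose in addition that $\La$ has isolated singularities.
\begin{itemize}
\item[a)] For each integer $n$, the weak right $n$-Calabi--Yau structures on $\cc$ are in bijection with the isomorphisms $\Si^{n+1}\La\to\omega$ in $\sg\La^e$.
\item[b)] Each morphism $\Si^d\La\to\omega$ in $\cd(\La^e)$ with perfect cone determines a right $(d-1)$-Calabi--Yau structure on $\cc$.
\item[c)] For $n>d$, the connecting morphism gives $\HH_n(\La)\simeq\Hom_{\sg\La^e}(\Si^{n+1}\La,\omega)$. The right $n$-Calabi--Yau structures on $\cc$ are in bijection with the classes in $\HN_n(\La)$ whose image in this space is an isomorphism.
\end{itemize}
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:sg}, we may replace right structures by left structures of dimension one higher. Then a) follows from Proposition~\ref{prop:bimodules}.

Since $\omega$ has no homology in degrees $<-d$, the same proposition gives $\HH_p(\ca)=0$ for $p>d$. By (H4), we have $\HN_p(\ca)=0$ for $p>d$ and $\HN_d(\ca)\simeq\HH_d(\ca)$. So a morphism as in b) determines a class in $\HN_d(\ca)$. Its image in $\HN_d(\cc)$ is a left Calabi--Yau structure, because the morphism becomes invertible in $\sg\La^e$.

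For $n>d$, these vanishings and (H1) show that the connecting morphisms
\[
\HN_{n+1}(\cc)\longrightarrow\HN_n(\La),\qquad\HH_{n+1}(\cc)\longrightarrow\HH_n(\La)
\]
are bijective. They are compatible with each other, so c) follows from Proposition~\ref{prop:bimodules}.
\end{proof}

\begin{corollary}\label{cor:selfinjective}
For a finite-dimensional self-injective algebra $\La$ over a perfect field, the following are equivalent.
\begin{itemize}
\item[i)] The algebra $\La$ is symmetric.
\item[ii)] There is a right $(-1)$-Calabi--Yau structure on $\sg_{dg}\La$.
\item[iii)] There is a weak right $(-1)$-Calabi--Yau structure on $\sg_{dg}\La$.
\end{itemize}
\end{corollary}

\begin{proof}
Part b) of Theorem~\ref{thm:explicit} shows that i) implies ii), and clearly ii) implies iii). Assume iii). The algebra $\La^e$ is self-injective. So by part a), the bimodules $\La$ and $D\La$ are isomorphic in its stable module category. Passing to a block, we may assume that both are indecomposable. If they are projective, then $\La$ is separable and hence symmetric. Otherwise they are isomorphic, by the Krull--Schmidt theorem.
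\end{proof}

\subsection{Jacobian algebras}

A \emph{potential} $w$ on a finite quiver is a possibly infinite linear combination of cycles of length at least two. The \emph{completed Jacobian algebra} is the quotient of the completed path algebra by the closed ideal $J(w)$ generated by the cyclic derivatives of $w$.

\begin{corollary}\label{cor:Jacobian}
Let $k$ be perfect and $\La$ a finite-dimensional completed Jacobian algebra. Then $\sg_{dg}\La$ has a right $3$-Calabi--Yau structure and a left $4$-Calabi--Yau structure.
\end{corollary}

\begin{proof}
The algebra $\La$ is the endomorphism algebra of a cluster-tilting object in a $2$-Calabi--Yau category \cite{Amiot09, KY11}. Hence it has self-injective dimension at most one on both sides \cite[section~2.1]{KR07}. We use the notation of section~\ref{ss:bimodules}, with $R=k$ and $d=0$.

\emph{Step 1. The class.} Let $\fr$ be the arrow ideal, and choose $s\geq1$ with $\fr^s\subseteq J(w)$. Let $w'$ be the part of $w$ of length at most $s+1$. The derivatives of $w-w'$ lie in $\fr^{s+1}$. So $J(w')\subseteq J(w)\subseteq J(w')+\fr^{s+1}$. By iteration, $\fr^s\subseteq J(w')+\fr^j$ for all $j$, and thus $J(w')=J(w)$. We may therefore assume that $w$ is a finite sum.

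Let $\Ga$ be the non-completed Ginzburg dg algebra of $w$. It is smooth, is concentrated in non-positive degrees, and has a left $3$-Calabi--Yau structure \cite{Keller11, Yeung16}. Let $\mathfrak a$ be the arrow ideal of $H^0\Ga$. Then $H^0\Ga/\mathfrak a^j=\La$ for all $j\geq s$. So the kernel $I=\mathfrak a^s$ of $H^0\Ga\to\La$ satisfies $I=I^2$.

Push the Calabi--Yau structure forward to $\HN_3(\La)$, and let $\eta\in\HH_3(\La)$ be the underlying class. By part c) of Theorem~\ref{thm:explicit} and Theorem~\ref{thm:sg}, it suffices to find a non-degenerate class in $\HH_4(\cc)$ whose boundary is $\pm\eta$.

\emph{Step 2. A triangle of bimodules.} The $\La$-bimodule $X=\La\lten_\Ga\La$ is induced from the diagonal of $\Ga$. So it is perfect, and the Calabi--Yau structure induces an isomorphism $\beta\colon\Si^3X^\vee\to X$. Let $\mu\colon X\to\La$ be the multiplication and $Y$ its homotopy fibre.

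Let $F$ be the kernel of $\Ga\to\La$. The map $\mu$ is a retraction of $\La=\Ga\lten_\Ga\La\to X$, so $Y\simeq\Si F\lten_\Ga\La$ as complexes. Since $H^0(F\lten_\Ga\La)=I/I^2=0$, the homology of $Y$ lies in degrees $\leq-2$. Thus $Y\to X\to\La$ is the truncation triangle of $X$ with first term $\tau_{\leq-2}X$.

Put $\alpha=\beta\circ\Si^3\mu^\vee$. Dualizing gives a triangle
\[
\Si^3\La^\vee\xrightarrow{\ \alpha\ }X\longrightarrow\Si^3Y^\vee\longrightarrow\Si^4\La^\vee .
\]
The homology of $\Si^3Y^\vee$ lies in degrees $\geq-1$. The homology of $\La^\vee\simeq\RHom_\La(D\La,\La)$ lies in degrees $0$ and $1$, so that of $\Si^3\La^\vee$ lies in degrees $\leq-2$. Hence this is the same truncation triangle. We obtain a triangle
\begin{equation}\label{eq:Jacobian}
\Si^3\La^\vee\xrightarrow{\ \alpha\ }X\xrightarrow{\ \mu\ }\La\longrightarrow\Si^4\La^\vee .
\end{equation}

\emph{Step 3. Non-degeneracy.} Let $\widetilde X$ and $\ca'$ be the $\ca$-bimodules induced from $X$ and $\La$, and let $\mu'\colon\widetilde X\to\ca'$ be induced by $\mu$. Since $r$ is fully faithful on $\per\ca^e$, the triangle~\eqref{eq:Jacobian} lifts to a triangle with first two maps $\widetilde\alpha\colon\Si^3\ca^\vee\to\widetilde X$ and $\widetilde\mu\colon\widetilde X\to\ca$. Choose $\zeta$ so as to get a morphism of triangles
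\[
\begin{tikzcd}
\widetilde X\arrow{r}{\widetilde\mu}\arrow{d}{\mu'}&\ca\arrow{r}\arrow[equal]{d}&\Si^4\ca^\vee\arrow{r}{-\Si\widetilde\alpha}\arrow[dashed]{d}{\zeta}&\Si\widetilde X\arrow{d}{\Si\mu'}\\
\ca'\arrow{r}&\ca\arrow{r}&\cc\arrow{r}&\Si\ca'.
\end{tikzcd}
\]
The functor $\RHom_{\ca^e}(\ca^\vee,?)\simeq\ca\lten_{\ca^e}?$ takes the bottom row to the localization triangle $\HH(\La)\to\HH(\ca)\to\HH(\cc)$. Thus $\zeta$ is a class in $\HH_4(\cc)$ with boundary $\pm\mu'\widetilde\alpha$.

The Hochschild class of $\Ga$ induces a class in $\widetilde X\lten_{\ca^e}\widetilde X$. It corresponds to the lift $\widetilde\beta$ of $\beta$, and its image under $\widetilde\mu\ten\mu'$ is $\eta$. Therefore
\[
\eta=\mu'\circ\widetilde\beta\circ\Si^3\widetilde\mu^\vee=\mu'\widetilde\alpha .
\]
Finally, $Q^{e*}$ annihilates $\widetilde X$ and $\ca'$. So $Q^{e*}\zeta\colon\Si^4\cc^\vee\to\cc$ is an isomorphism, which means that $\zeta$ is non-degenerate.
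\end{proof}

\subsection{Arbitrary Gorenstein base rings}

We end with an existence statement which needs no smoothness. Its proof uses the method of Hanihara and Liu. We need their Theorem~4.3.1 in \cite{HL25} only over the field $k$, where it gives the following.

Let $\ca$ be a locally finite pretriangulated dg category and $\cb$ a full dg subcategory with quotient $Q\colon\ca\to\cc$. Assume that the restricted Yoneda functor $H^0\ca\to\cd(\cb)$ is fully faithful. Let $M$ be the bimodule defined by an autoequivalence of $\ca$ which preserves $\cb$. Then the connecting morphism in dual Hochschild homology
\[
\delta\colon\Hom_{\cd(\cb^e)}(M|_\cb,D\cb)\longrightarrow\Hom_{\cd(\cc^e)}(Q^{e*}M,\Si D\cc)
\]
takes isomorphisms to isomorphisms. It is natural in $M$, since it is obtained by applying $D(M\lten_{\ca^e}?)$ to the triangle $\ca\lten_\cb\ca\to\ca\to\cc$.

\begin{proposition}\label{prop:general}
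Let $k$ be any field and $R$ a commutative Gorenstein $k$-algebra of Krull dimension $d$. Let $Z$ be the set of maximal ideals of height $d$ with residue field finite over $k$. Let $\La$ be a module-finite Iwanaga--Gorenstein $R$-algebra with $\Sing_R\La\subseteq Z$. Let $f\colon\La\to\RHom_R(\La,R)$ be a morphism in $\cd(\La^e)$ such that $X\lten_\La f$ has perfect cone for each $X\in\ca_Z$. Then $\sg_{dg}\La$ has a right $(d-1)$-Calabi--Yau structure.
\end{proposition}

Theorem~5.1.5 of \cite{HL25} is obtained by taking for $f$ an isomorphism.

\begin{proof}
Put $\ca=\ca_Z$, $\cb=\cb_Z$ and $\cc=\ca/\cb$. By Lemma~\ref{lem:Koszul}, it suffices to treat $\cc$. The dg category $\ca$ is locally finite. The Koszul complexes in $\cb$ are compact generators of the category of complexes with homology supported in $Z$. So $H^0\ca\to\cd(\cb)$ is fully faithful.

The dualizing complex $\RHom_R(\La,R)$ is invertible by \cite[Theorem~4.5]{Yekutieli99}. Tensoring with it defines an autoequivalence $\nu$ of $\ca$ which preserves $\cb$. For $X,Y\in\cb$, we have
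\[
\RHom_\La(X,\nu Y)\simeq\RHom_R(\RHom_\La(Y,X),R)\simeq\Si^{-d}D\RHom_\La(Y,X).
\]
These are isomorphisms of dg bimodules. The first is an adjunction. For the second, the $Z$-torsion subcomplex of a minimal injective resolution of $R$ is $\Si^{-d}E$, where $E$ is the sum of the injective hulls of the $R/\fm$, $\fm\in Z$. One uses its inclusion and a linear form $E\to k$ which is non-zero on the socle of each summand.

Thus $M=\ca(?,\Si^d\nu-)$ admits an isomorphism $u\colon M|_\cb\to D\cb$, and $\delta(u)$ is an isomorphism. The morphism $f$ induces $g\colon\ca\to\Si^{-d}M$. By hypothesis, $Q^{e*}g$ is an isomorphism. Let $y\in H^{-d}(D\HH(\cb))$ be the class of $\Si^{-d}u\circ g|_\cb$. By naturality, its image under the connecting morphism is $\pm\Si^{-d}\delta(u)\circ Q^{e*}g$. So this image is non-degenerate.

It remains to find a cyclic lift. We have $\HH(\cb)\simeq\HH(\La,W)$, where the bimodule $W$ describes the colocalization of $\cd(\La)$ onto the localizing subcategory generated by $\cb$. As a complex, $W$ is the local cohomology $\mathrm{R}\Ga_Z\La$, whose homology lies in degrees $\leq d$. So $D\MC(\cb)$ has no homology in degrees $<-d$. By (H4), the class $y$ lifts to $H^{-d}(D\HC(\cb))$. By (H1), the connecting morphism takes this lift to a right $(d-1)$-Calabi--Yau structure on $\cc$.
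\end{proof}

\end{document}
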